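\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Stable}{Stable}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\rct}{\mathbin{\square}^{\mathbb R}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Dp}{\mathcal D^+}
\newcommand{\Ht}{\widehat H}

\title[The Cartan--Eilenberg spectral sequence of a coalgebra surjection]{The Cartan--Eilenberg spectral sequence of a coalgebra surjection, and the $b_{10}$-localized Adams $E_2$ page}
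\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma\to\Sigma$ be a surjection of Hopf algebras with $\Gamma$ injective over $\Sigma$. Belmont identified three spectral sequences converging to the cohomology of $\Gamma$: a generalized Cartan--Eilenberg spectral sequence, an Adams spectral sequence in the stable category of comodules, and a filtration spectral sequence on the cobar complex. We prove that they agree for every surjection of flat corings once the cotensor products are derived. For Hopf algebras over a field we determine exactly when the underived statement holds, and over a field we describe the $E_2$ page with no flatness condition. We then use coalgebra maps that are not multiplicative to finish the calculation that motivated Belmont's theorem. We prove her conjecture that at $p=3$ the $b_{10}$-localized spectral sequence for the dual reduced powers $P$ collapses at $E_9$. This determines $b_{10}^{-1}\Ext_P(\F_3,\F_3)$.
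\end{abstract}

\maketitle

\section{Introduction}

A conormal extension of Hopf algebras $\Phi\to\Gamma\to\Sigma$ over a field $k$ has a Cartan--Eilenberg spectral sequence
\[ E_2=\Ext_\Phi(k,\Ext_\Sigma(k,N))\Longrightarrow \Ext_\Gamma(k,N), \]
the counterpart for comodules of the Lyndon--Hochschild--Serre spectral sequence (\cite[XVI.6]{CE}, \cite[A1.3.14]{Rav}). It has two other descriptions. Adams obtained it by filtering the cobar complex \cite[\S2.3]{Ada}; the comparison is proved in \cite[A1.3.16]{Rav} by an argument of Ossa. Palmieri \cite[\S1.4]{Pal} recognized it as an Adams spectral sequence in $\Stable(\Gamma)$, of the kind first studied by Margolis \cite{Mar}.

Many useful quotients $\Gamma\to\Sigma$ are not conormal, so that $\Phi=\Gamma\ct_\Sigma k$ is only a comodule algebra. Davis and Mahowald \cite{DM} built a substitute for the spectral sequence in one such case, and Bruner and Rognes \cite{BR} generalized it. Belmont \cite[Theorem 1.1]{B1} showed that all three descriptions survive the loss of normality and still agree from $E_1$, with
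\[ E_1^{s,t}=\Ext^t_\Sigma(k,\overline\Phi^{\otimes s}\otimes N). \]
She assumes that $\Gamma$ is injective as a $\Sigma$-comodule \cite[\S3.1]{B1}, and her proof uses the product and the antipode through the shear isomorphism. She describes $E_2$ when $\Ext_\Sigma(k,\Phi)$ is flat over $\Ext_\Sigma(k,k)$. Baer, Johnson and Marek \cite{BJM} have since applied her comparison to synthetic spectra.

We show that the product, the antipode and the injectivity can all be dispensed with. Let $A$ be a ring and let $q\colon\Gamma\to\Sigma$ be a surjection of $A$-corings, that is, of coalgebras in $A$-bimodules. Assume that $\Gamma$ and $\Sigma$ are flat as right $A$-modules, so that their categories of left comodules are abelian. Every surjection of coalgebras over a field is an example, as is every surjection of flat Hopf algebroids over $A$. Put $G=\ker q$. Write $\rct$ for the derived cotensor product, and $T=\Gamma\rct_\Sigma(-)$. There are three spectral sequences converging to $\Cotor_\Gamma(M,N)$.
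\begin{enumerate}
\item The \emph{Cartan--Eilenberg spectral sequence} comes from the resolution
$N\to TN\to T\overline TN\to T\overline T{}^2N\to\cdots$, where $\overline T$ is the cokernel of the unit $1\to T$.
\item The \emph{Margolis--Palmieri Adams spectral sequence} (MPASS) comes from the Adams tower of the monad $T$ on the derived category of $\Gamma$-comodules.
\item The \emph{filtration spectral sequence} comes from the cobar complex $C_\Gamma(M,N)$, where $F^s$ is spanned by the words $m[\gamma_1|\cdots|\gamma_n]\nu$ with at least $s$ of the $\gamma_i$ in $G$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $N$ be a left $\Gamma$-comodule, and let $M$ be a right $\Gamma$-comodule that is flat over $A$. The spectral sequences \textup{(1)}, \textup{(2)} and \textup{(3)} are naturally isomorphic from $E_1$ on, and
\[ E_1^{s,t}=H^t\big(M\rct_\Sigma \underbrace{G\rct_\Sigma\cdots\rct_\Sigma G}_{s}\rct_\Sigma N\big). \]
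\end{theorem}

For Hopf algebras this contains Belmont's theorem, and it shows what her injectivity hypothesis should be replaced by.

\begin{theorem}\label{thm:hopf}
Let $q$ be a surjection of Hopf algebras over a field $k$. Put $\bPhi=\Gamma\rct_\Sigma k$ and $\Phi=H^0\bPhi$.
\begin{enumerate}
\item[(a)] The spectral sequence \textup{(2)} is the Adams spectral sequence in $\Stable(\Gamma)$ based on the ring object $\bPhi$, and $E_1^{s,t}=\Cotor^t_\Sigma(M,\overline{\bPhi}{}^{\otimes s}\otimes N)$.
\item[(b)] The spectral sequences formed with $\Phi$ in place of $\bPhi$ agree with \textup{(3)} from $E_1$ on, for all $M$ and $N$, if and only if $\Cotor^t_\Sigma(\Gamma,k)=0$ for all $t>0$.
\item[(c)] For $M=N=k$, the product on the $E_2$ page of the MPASS is the one induced by concatenation in the cobar complex.
\end{enumerate}
\end{theorem}

The condition in (b) is strictly weaker than injectivity, and it can fail (Example \ref{ex:sl2}).

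The flatness condition on the $E_2$ page disappears if $\Ext_\Sigma(k,k)$ is enlarged to a ring with many objects. This method is due to Burklund and Pstr\k{a}gowski \cite{BP}, who developed it for ring spectra, building on \cite{PP}. Let $\mathcal R$ be the derived category of complexes of $\Sigma$-comodules with finite-dimensional total cohomology. Let $HY$ be the $\mathcal R$-module $\Hom(-,Y)$, and let $\mathcal K$ be the $\mathcal R$-bimodule $\Hom(-,T-)$.

\begin{corollary}\label{cor:E2}
Let $q$ be any surjection of coalgebras over a field, and let $M$ be the dual of a finite-dimensional left $\Gamma$-comodule $L$. Then $\mathcal K$ is a flat $\mathcal R$-coring, and all three spectral sequences have
\[ E_2^{s,t}\cong\Ext^s_{\mathcal K}\big(H(L[-t]),HN\big). \]
\end{corollary}

The motivation for \cite{B1} was the $b_{10}$-localization of $\Ext_P(\F_3,\F_3)$, where $P=\F_3[\xi_1,\xi_2,\dots]$ is the algebra of dual reduced powers. These groups form a summand of the Adams $E_2$ page for the sphere, and they agree with their localization above a line of slope $1/23$ \cite{B2}. In \cite{B2}, Belmont computed the localized spectral sequence of $P\to D=\F_3[\xi_1]/\xi_1^3$ up to $E_9$. She conjectured that it collapses there, and she conjectured the resulting answer \cite[Conjectures 7.4 and 1.3]{B2}. We prove both conjectures.

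\begin{theorem}\label{thm:b10}
Let $W=\F_3[w_2,w_3,\dots]$, with $|w_n|=2(3^n-5)$, be the $D$-comodule algebra in which $w_2$ is primitive and
\[ \psi(w_n)=1\otimes w_n+\xi_1\otimes w_2^2w_{n-1}^3\qquad(n\ge3). \]
The $b_{10}$-localized spectral sequence of $P\to D$ has $E_9=E_\infty$, and
\[ b_{10}^{-1}\Ext_P(\F_3,\F_3)\cong b_{10}^{-1}\Ext_D(\F_3,W) \]
as modules over $b_{10}^{-1}\Ext_D(\F_3,\F_3)$.
\end{theorem}

For comparison, Palmieri \cite{Pal26} has recently obtained a description of the whole odd primary Adams $E_2$ page up to $F$-isomorphism. Theorem \ref{thm:b10} concerns one localization and is exact.

Its proof exploits the fact that the spectral sequence depends only on coalgebra structure. We use two maps of coalgebras that are not maps of algebras. The first is a section $D\to P$, which lets us represent the answer by a $D$-comodule. The second is a deformation of $P\to D$, which shows that the spectral sequence degenerates modulo $w_2^2$. After that, a count of ranks excludes all higher differentials. We do not determine the ring structure of $b_{10}^{-1}\Ext_P(\F_3,\F_3)$, and we do not treat the analogous calculation for $p\ge5$.

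\subsection*{Outline}
Section \ref{sec:app} proves Theorem \ref{thm:b10}. Section \ref{sec:CE} constructs the spectral sequence (1) and compares it with Belmont's. Section \ref{sec:MP} identifies (1) with (2), and treats the $E_2$ page and its product. Section \ref{sec:filt} identifies (3) with the other two; its main step is a contracting homotopy taken from Ossa's argument. Sections \ref{sec:CE}--\ref{sec:filt} do not depend on Section \ref{sec:app}. The deformation of $P\to D$ is constructed in the appendix.

\section{Application: the $b_{10}$-localized Adams $E_2$ page}\label{sec:app}

In this section $k=\F_3$. We use the generators of $P$ for which
\[ \Delta\xi_n=\sum_{i=0}^n\xi_i\otimes\xi_{n-i}^{3^i},\qquad |\xi_n|=2(3^n-1), \]
and we write $\xi$ for the image of $\xi_1$ in $D$. Then $G$ is the ideal $(\xi_1^3,\xi_2,\xi_3,\dots)$. The comodule $P$ is injective over $D$, and $\Phi$ is $B=k[\xi_1^3,\xi_2,\xi_3,\dots]$.

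\subsection{The spectral sequence up to $E_9$}
Let $C$ and $\Omega$ be the normalized cobar complexes of $P$ and $D$. They are tensor algebras on the augmentation ideals, with $d[z]=-\sum[z'|z'']$ given by the reduced coproduct. Filter $C$ as in (3). The codegeneracies preserve this filtration, so normalizing does not change the spectral sequence from $E_1$ on.

The span of $1,\xi_1,\xi_1^2$ is a subcoalgebra of $P$ that maps isomorphically onto $D$. It makes $\Omega$ a differential graded subalgebra of $C$. Put
\[ h=[\xi],\qquad b=[\xi|\xi^2]+[\xi^2|\xi],\qquad R=b^{-1}H^*(\Omega)=E[h]\otimes k[b^{\pm1}]. \]
Up to sign, $h$ and $b$ represent $h_{10}$ and $b_{10}$. An element of total cohomological degree $n$ and internal degree $u$ has \emph{weight} $u-6n$. So $b$ has weight $0$, $h$ has weight $-2$, and differentials lower weight by $6$.

Let $E_r$ be the spectral sequence of $C$ with $b$ inverted. By Theorems \ref{thm:main} and \ref{thm:hopf}, it is the localized MPASS of \cite{B2}, with the same ring structure on $E_2$. Define derivations $\delta$ and $\partial$ of $W$, of degrees $-20$ and $-4$, by
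\[ \delta w_2=0,\qquad \delta w_n=w_{n-1}^3\quad(n\geq3),\qquad \partial=w_2^2\,\delta. \]
Both have cube zero. We use the following results from \cite{B2}, where our $w_n$ is called $\widetilde w_n$.

\begin{theorem}[{Belmont \cite[Theorem 1.2, \S2, Proposition 7.1]{B2}}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] $E_1^{1,*}=b^{-1}\Ext_D(k,\overline B)$ is free over $R$ on the nonempty square-free monomials in classes $e_n\in\Ext_D^{1,2(3^n+1)}(k,\overline B)$, $n\ge2$.
\item[(b)] $E_2=R\otimes W$ as a ring, where $w_n$ is the class of $b^{-1}e_n$. It has filtration $1$, total cohomological degree $0$ and weight $2(3^n-5)$.
\item[(c)] $d_r=0$ for $r=2,3,5,6,7$. For $x\in W$ we have $d_4(x)=h\,\partial x$ and $d_8(hx)=\pm b\,\partial^2x$.
\end{enumerate}
\end{theorem}

Convergence is also proved in \cite{B2}. We need it in the following form.

\begin{lemma}\label{lem:conv}
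$H^*(F^sC)$ vanishes in weights less than $6s-2$. In particular, $E_r$ converges strongly to $b^{-1}\Ext_P(k,k)$.
\end{lemma}
\begin{proof}
Before localization, $H^{s+t}(\gr^sC)=\Ext_D^t(k,\overline B^{\otimes s})$. The comodule $\overline B^{\otimes s}$ starts in degree $12s$. By the minimal resolution of $k$, this group therefore vanishes in internal degrees below $12s+6t-2$, that is, in weights below $6s-2$. The filtration of $C$ is finite in each cohomological degree, so the first claim follows. Inverting $b$ preserves weights, and this gives the second.
\end{proof}

\subsection{Reduction modulo $w_2^2$}
Let $U=k[u_2,u_3,\dots]/(u_2^2)$ with $|u_n|=2(3^n-5)$, and let $\m=(u_2,u_3,\dots)$. The next proposition is proved in the appendix.

\begin{proposition}\label{prop:pi}
There is a graded map of $U$-coalgebras $\pi\colon U\otimes P\to U\otimes D$ that reduces to $q$ modulo $\m$ and satisfies
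\[ \pi(\xi_1^i)=\xi^i\quad(0\le i\le2),\qquad \pi(\xi_{n-1}^3)=u_n\xi,\qquad \pi(\xi_n)=-u_n\xi^2\quad(n\ge2). \]
\end{proposition}

It induces a map of differential graded algebras $\pi\colon C\to U\otimes\Omega$ that is the identity on $\Omega$. Since $\pi(G)\subset\m\otimes D$, this map sends $F^sC$ into $\m^s\otimes\Omega$. The $\m$-adic filtration of $U\otimes\Omega$ is split, so its localized spectral sequence has $E_1=E_\infty=U\otimes R$.

For $n\ge2$ consider
\[ \omega_n=[\xi_1|\xi_n]-[\xi_1^2|\xi_{n-1}^3]\in F^1C. \]
The two terms $[\xi_1|\xi_1|\xi_{n-1}^3]$ in $d\omega_n$ cancel, and all remaining terms lie in $F^2C$. For $n=2$ there are no remaining terms. So $g=\omega_2$ is a cocycle, of weight $8$. Proposition \ref{prop:pi} gives
\begin{equation}\label{eq:piomega}
\pi(\omega_n)=-u_nb,\qquad \pi(g^2)=0 .
\end{equation}

\begin{proposition}\label{prop:mod}
The map $\pi$ induces an isomorphism $b^{-1}H^*(C/Cg^2)\cong U\otimes R$.
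\end{proposition}
\begin{proof}
The class of $\omega_n$ lies in the same degree of $E_1^{1,1}$ as $e_n$. We claim that $e_n$ spans this degree. Computed in $\Ext_D$, the weight of the monomial $e_I=\prod_{m\in I}e_m$ is $\sum_{m\in I}(2\cdot3^m-4)$, and the weight of $he_I$ is $2$ less. If $\max I<n$, both are less than $2\cdot 3^n-4$. If $\max I\ge n$ and $I\ne\{n\}$, both are greater. The claim follows from Theorem \ref{thm:known}(a).

By \eqref{eq:piomega} the class of $\omega_n$ is nonzero, so it is $\pm e_n$. Hence on $E_2$ the ring map $\pi$ sends $w_n$ to $\pm u_n$, and it induces an isomorphism $E_2/(w_2^2)\cong U\otimes R$. Also $g$ represents $\pm bw_2$.

Let $C'=C\oplus C\iota$ be the left differential graded $C$-module with $d\iota=g^2$, filtered by
\[ F^sC'=F^sC\oplus (F^{s-1}C)\iota . \]
Since $g^2\in F^2C$, the $E_1$ page of $C'$ is the mapping cone of multiplication by $g^2$ on the $E_1$ page of $C$. After $b$ is inverted, multiplication by $g^2$ is injective on $E_2$. So the localized $E_2$ page of $C'$ is $E_2/(w_2^2)$.

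Extend $\pi$ to a filtered chain map $C'\to U\otimes\Omega$ by sending $\iota$ to $0$. This map is an isomorphism on localized $E_2$ pages. By Lemma \ref{lem:conv}, in each weight the cohomology of $F^sC'$ vanishes for large $s$, and the same is true of $\m^s\otimes\Omega$. So the map is an isomorphism on localized cohomology. Finally, $C$ is a tensor algebra and has no zero divisors, so $C'\to C/Cg^2$ is a quasi-isomorphism.
\end{proof}

\subsection{A $D$-comodule representing the answer}
A graded $D$-comodule $V$ is the same as a graded vector space with an operator $a$ of degree $-4$ such that $a^3=0$. The coaction is $1\otimes1+\xi\otimes a+\frac12\xi^2\otimes a^2$. For $W$ the operator is $\partial$. Every such $V$ is a direct sum of Jordan blocks of sizes $1$, $2$ and $3$. Sums of blocks of size $3$ are called free; they are the injective comodules and also the projective ones.

Write $\Ht(V)=b^{-1}\Ext_D(k,V)$. With subscripts denoting weight,
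\begin{equation}\label{eq:tate}
\Ht^0(V)_j=\frac{\ker(a|V_j)}{a^2V_{j+8}},\qquad \Ht^1(V)_{j-2}=\frac{\ker(a^2|V_j)}{aV_{j+4}} .
\end{equation}
So $\Ht(V)=0$ exactly when $V$ is free. A map inducing an isomorphism on $\Ht$ is therefore an isomorphism in the stable module category, and its source and target have the same nonfree blocks.

The next lemma is a form of the usual stabilization functor (compare \cite{Kr05}).

\begin{lemma}\label{lem:St}
There is an exact functor $\St$ from left differential graded $\Omega$-modules, bounded below in cohomological degree, to graded $D$-comodules, with a natural $R$-linear isomorphism $\Ht(\St Y)\cong b^{-1}H^*(Y)$. It takes a chain map of even cohomological degree and weight $j$ to a map of degree $j$. Up to free summands, $\St(U\otimes\Omega)$ is the trivial comodule $U$.
\end{lemma}
\begin{proof}
Let $D\otimes_\tau Y$ be $D\otimes Y$ with differential
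\[ d(z\otimes y)=z\otimes dy+\sum z'\otimes[z'']y, \]
where $[1]=0$. This is a bounded below complex of injective comodules whose complex of primitives is $Y$. For $Y=\Omega$ it is the cobar resolution of $k$. A cocycle of $Y$ defines a module map $\Omega\to Y$, so the Yoneda action of $\Ext_D(k,k)$ on $H^*(Y)$ is the action of $H^*(\Omega)$.

Let $\hat I$ be the acyclic complex
\[ \cdots\to D\xrightarrow{a}D\xrightarrow{a^2}D\xrightarrow{a}D\to\cdots \]
with $Z^0\hat I=k$, where the terms are shifted so that the maps preserve internal degree. It is periodic, with period of cohomological degree $2$ and weight $0$. Let $J$ be the direct sum totalization of $\hat I\otimes(D\otimes_\tau Y)$, with the diagonal coaction. It is an acyclic complex of free comodules. Put $\St Y=Z^0J$. This is exact in $Y$, because $J$ is exact in $Y$ and acyclic. The periodicity of $\hat I$ gives the statement about chain maps.

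Since $J$ is a complete resolution of $\St Y$, the cohomology of its primitives is $\Ht(\St Y)$. On the other hand, $\hat I$ is the union of the subcomplexes $\hat I^{\ge-2m}$. Each is a shifted injective resolution of $k$, and the inclusions between consecutive ones represent $\pm b$. So the same cohomology is the colimit of $H^*(Y)$ under multiplication by $b$.

Finally, the quasi-isomorphism $U\to D\otimes_\tau(U\otimes\Omega)$ gives a map $U=Z^0(\hat I\otimes U)\to\St(U\otimes\Omega)$ that is an isomorphism on $\Ht$.
\end{proof}

\begin{proposition}\label{prop:model}
There is a graded $D$-comodule $V$ with the following properties.
\begin{enumerate}
\item[(a)] $\Ht(V)\cong b^{-1}\Ext_P(k,k)$ as $R$-modules.
\item[(b)] $\dim V_j=\dim W_j$ for all $j$.
\item[(c)] The operator $a$ on $V$ factors as $v\delta'$. Here $v$ is injective of degree $16$, and $\delta'$ has degree $-20$, commutes with $v$, and satisfies $(\delta')^3=0$.
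\end{enumerate}
\end{proposition}
\begin{proof}
Let $X=\St C$. Right multiplication by $g^2$ is an injective map of left $\Omega$-modules. It induces an injective comodule map $v\colon X\to X$ of degree $16$, with cokernel $\St(C/Cg^2)$. By Proposition \ref{prop:mod} and Lemma \ref{lem:St},
\[ X/vX\cong U\oplus Q, \]
where $U$ is trivial and $Q$ is free.

Since $Q$ is projective, it lifts to $X$. The resulting map $k[v]\otimes Q\to X$ is injective, because $v$ is injective and $Q$ embeds in $X/vX$. Let $X'$ be its cokernel. By the snake lemma, $v$ is injective on $X'$ and $X'/vX'\cong U$. Also $\Ht(X')=\Ht(X)$.

Let $Z=\bigcap_m v^mX'$. Then $v$ is an automorphism of $Z$. Since $U$ vanishes in negative degrees, $Z$ and $X'$ agree in negative degrees. By \eqref{eq:tate} and Lemma \ref{lem:conv}, $\Ht(Z)$ vanishes in all sufficiently negative weights. It is periodic under $v$, so it is zero.

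Put $V=X'/Z$. Then (a) holds. Moreover $V$ is nonnegatively graded, $v$ is injective on $V$, and $V/vV\cong U$. So $V\cong k[v]\otimes U$ as a graded vector space, which gives (b). Since $a$ acts as zero on $V/vV$, we have $a=v\delta'$ for a unique operator $\delta'$. The remaining claims in (c) follow by cancelling $v$.
\end{proof}

\subsection{Counting ranks}
By Proposition \ref{prop:model}, the ranks of $a$ and $a^2$ are constrained by the two equations $a^3=0$ and $(\delta')^3=0$, which involve different degrees. We show that the second equation leaves no room for further differentials. Put
\[ H'_j=\ker(\delta|W_j)/\delta^2W_{j+40},\qquad H''_j=\ker(\delta^2|W_j)/\delta W_{j+20}. \]

\begin{lemma}\label{lem:sparse}
For every $j$, at least one of $H'_j$ and $H''_{j-20}$ vanishes, and at least one of $H''_j$ and $H'_{j-40}$ vanishes.
\end{lemma}
\begin{proof}
Decompose $W$ into Jordan blocks for $\delta$. Define the \emph{center} of a block to be the average of its top and bottom degrees. For $n\ge3$, let $W(n)$ be spanned by the monomials $w_n^e(w_{n-1}^3)^f$ with $0\le e\le2$ and $f\ge0$. Multiplication gives an isomorphism
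\[ k\{1,w_2,w_2^2\}\otimes\bigotimes_{n\ge3}W(n)\cong W, \]
compatible with $\delta$. The part of $W(n)$ with $e+f=d$ is a single block. It has size $1$ if $d=0$, size $2$ if $d=1$, and size $3$ if $d\ge2$. The block of size $2$ has center $t_n=2\cdot3^n-20$.

The tensor product of two blocks of size $2$ is the sum of a block of size $1$ and a free block, each centered at the sum of the centers. A tensor product with a free factor is free. Hence the nonfree blocks of $W$ have centers
\[ 8e+\sum_{n\in I}t_n,\qquad 0\le e\le 2,\quad I\subset\{3,4,\dots\}\text{ finite}. \]

No two of these centers differ by $20$, $30$ or $40$. Indeed, suppose the two index sets differ, and let $n$ be the largest index at which they do. If $n\ge4$, the centers differ by at least $t_n-\sum_{3\le m<n}t_m-16\ge92$. If $n=3$, then $t_3=34$ and they differ by $18$, $26$, $34$, $42$ or $50$. If the index sets are equal, the centers differ by at most $16$.

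If $H'_j\ne0$, there is a nonfree block with center $j$ or $j+10$. If $H''_j\ne0$, there is one with center $j$ or $j-10$. A failure of either assertion would thus give two centers differing by $20$, $30$ or $40$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b10}]
For $i=1,2$, let $r_i(j)$ be the rank of $\partial^i$ on $W_j$. This is also the rank of $\delta^i$ on $W_j$. Let $r'_i(j)$ be the rank of $a^i$ on $V_j$, which is also the rank of $(\delta')^i$ on $V_j$.

The part of $E_2$ in total degree $0$ and weight $j$ is $W_j$. The part in total degree $1$ and weight $j-2$ is $hW_j$. Let $\rho_1(j)$ and $\rho_2(j)$ be the sums, over all $r\ge2$, of the ranks of the differentials $d_r$ leaving these two degrees. By Theorem \ref{thm:known}(c), $d_4$ contributes $r_1(j)$ to $\rho_1(j)$, and $d_8$ contributes $r_2(j)$ to $\rho_2(j)$. So
\[ \nu_i(j):=\rho_i(j)-r_i(j)\ge0, \]
and $E_9=E_\infty$ if all the $\nu_i(j)$ vanish.

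By strong convergence and $b$-periodicity, the dimensions of $b^{-1}\Ext_P(k,k)$ in these two degrees are
\[ \dim W_j-\rho_1(j)-\rho_2(j+8)\qquad\text{and}\qquad \dim W_j-\rho_2(j)-\rho_1(j+4). \]
By Proposition \ref{prop:model}(a), (b) and \eqref{eq:tate}, the same formulas hold with $r'_i$ in place of $\rho_i$. So the differences $f_i=\rho_i-r'_i$ satisfy
\[ f_1(j)=-f_2(j+8),\qquad f_2(j)=-f_1(j+4). \]
They are therefore periodic with period $12$. They vanish for $j<0$, so $\rho_i=r'_i$.

Now $(\delta')^3=0$ gives
\[ \rho_1(j)+\rho_2(j+40)\le\dim W_j,\qquad \rho_2(j)+\rho_1(j+20)\le\dim W_j . \]
Subtracting the ranks $r_i$, we obtain
\[ \nu_1(j)+\nu_2(j+40)\le\dim H'_j,\qquad \nu_2(j)+\nu_1(j+20)\le\dim H''_j . \]
If $\nu_1(j)>0$, then $H'_j$ and $H''_{j-20}$ are both nonzero. If $\nu_2(j)>0$, then $H''_j$ and $H'_{j-40}$ are both nonzero. Lemma \ref{lem:sparse} excludes both cases. Hence $E_9=E_\infty$.

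We have also shown that $r'_i=r_i$. The dimensions of a graded $D$-comodule of finite type, together with the ranks of $a$ and $a^2$ in each degree, determine its Jordan blocks. So $V\cong W$ as comodules, and Proposition \ref{prop:model}(a) completes the proof.
\end{proof}

Explicitly, $b^{-1}\Ext_P(k,k)$ is $\ker\delta/w_2^4\im\delta^2$ in each even cohomological degree and $\ker\delta^2/w_2^2\im\delta$ in each odd one, with weights as in \eqref{eq:tate}.

\section{The Cartan--Eilenberg spectral sequence}\label{sec:CE}

\subsection{Notation and preliminaries}
We return to the setting of Theorem \ref{thm:main}. Tensor products are over $A$. Comodules are left comodules unless we say otherwise, and all complexes are bounded below cochain complexes. We write $\Dp(\Gamma)$ for their derived category. In the presence of an internal grading, the usual signs should be inserted.

The cobar complex has terms $C^n_\Gamma(M,N)=M\otimes\Gamma^{\otimes n}\otimes N$. Its differential is the alternating sum of the maps that apply a coaction or the coproduct to one factor. If $N$ is a complex, we take the total complex, with differential $d_{\mathrm{cobar}}+(-1)^nd_N$. We use $C_\Gamma(M,N)$ as our model for $M\rct_\Gamma N$, and its cohomology is $\Cotor_\Gamma(M,N)$. The following facts are standard.
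\begin{enumerate}
\item[(C1)] If $M$ is flat over $A$, then $C_\Gamma(M,-)$ is exact and preserves quasi-isomorphisms.
\item[(C2)] If the terms of $X$ are retracts of extended comodules $\Gamma\otimes V$, then the inclusion $M\ct_\Gamma X\to C_\Gamma(M,X)$ is a quasi-isomorphism.
\item[(C3)] The augmented complex $N\to C_\Gamma(\Gamma,N)$ is contracted by applying the counit $\varepsilon$ to the first factor.
\end{enumerate}

Since $\Sigma$ is flat, the sequence $0\to G\otimes V\to\Gamma\otimes V\to\Sigma\otimes V\to0$ is exact for every $A$-module $V$, and $G$ is flat. It follows that $G$ is a $\Sigma$-subbicomodule of $\Gamma$. Note also that $\varepsilon(G)=0$.

\subsection{The construction}
For a complex $Y$ of $\Sigma$-comodules, put $TY=C_\Sigma(\Gamma,Y)$. This is a complex of extended $\Gamma$-comodules. Injective comodules are retracts of extended ones, so by (C1) and (C2), $T$ is the right derived functor of $\Gamma\ct_\Sigma(-)$. It is therefore right adjoint to restriction $\Dp(\Gamma)\to\Dp(\Sigma)$. We omit restriction from the notation. Applying (C2) once more gives the change of rings isomorphism
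\begin{equation}\label{eq:change}
\Cotor_\Gamma(M,TY)\cong\Cotor_\Sigma(M,Y).
\end{equation}

For a complex $X$ of $\Gamma$-comodules, the unit $\eta\colon X\to TX$ is the coaction $X\to\Gamma\otimes X$. It is injective; let $\overline TX$ be its cokernel. Splicing the resulting short exact sequences gives an exact sequence of complexes
\begin{equation}\label{eq:res}
0\to N\to TN\to T\overline TN\to T\overline T{}^2N\to\cdots .
\end{equation}

\begin{definition}
The \emph{Cartan--Eilenberg spectral sequence} of $q$ is the spectral sequence of the total complex of $C_\Gamma(M,T\overline T{}^\bullet N)$, filtered by the degree $\bullet$.
\end{definition}

It lies in the first quadrant and converges to $\Cotor_\Gamma(M,N)$. By \eqref{eq:change}, it has $E_1^{s,t}=\Cotor^t_\Sigma(M,\overline T{}^sN)$.

\subsection{The case of Hopf algebras}
Let $q$ be a surjection of Hopf algebras over a field $k$. Then $\bPhi=Tk$ is a differential graded comodule algebra under the cup product. Put $\overline{\bPhi}=\bPhi/k$.

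\begin{lemma}\label{lem:shear}
For complexes $X$ of $\Gamma$-comodules there is a natural isomorphism $\bPhi\otimes X\cong TX$ under $X$, where the source has the diagonal coaction. Consequently $\overline{\bPhi}\otimes X\cong\overline TX$.
\end{lemma}
\begin{proof}
Writing the iterated coaction in Sweedler notation, define
\[ \gamma[\sigma_1|\cdots|\sigma_t]\otimes x\longmapsto\sum\gamma x_{(1)}[\sigma_1q(x_{(2)})|\cdots|\sigma_tq(x_{(t+1)})]x_{(t+2)} . \]
The coproducts are multiplicative, so this map commutes with the cofaces and the coactions. It is a composite of $t+1$ shear maps $z\otimes x\mapsto\sum zx'\otimes x''$, each of which is inverted using the antipode.
\end{proof}

Thus \eqref{eq:res} has terms $\bPhi\otimes\overline{\bPhi}{}^{\otimes s}\otimes N$, which gives the $E_1$ page in Theorem \ref{thm:hopf}(a). The spectral sequence of \cite{B1} is formed in the same way from $\Phi\otimes\overline\Phi^{\otimes s}\otimes N$, and it is shown there to be the $\Phi$-based MPASS.

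\begin{proof}[Proof of Theorem \ref{thm:hopf}\textup{(b)}, given Theorem \ref{thm:main}]
We have $H^t\bPhi=\Cotor^t_\Sigma(\Gamma,k)$. If these groups vanish for $t>0$, the inclusion $\Phi\to\bPhi$ is a quasi-isomorphism. It then induces an isomorphism of the two spectral sequences from $E_1$ on.

Conversely, take $M=\Gamma$ and $N=k$. For $t>0$, the group $E_1^{0,t}$ formed with $\Phi$ is $\Cotor^t_\Gamma(\Gamma,\Phi)=0$. The corresponding group for (3) is $\Cotor^t_\Sigma(\Gamma,k)$.
\end{proof}

\begin{example}\label{ex:sl2}
Let $\Gamma=\mathcal O(SL_2)$ over $k=\mathbb Q$.

If $\Sigma$ is the coordinate ring of a Borel subgroup, then $\Cotor_\Sigma(\Gamma,-)$ is the cohomology of the associated vector bundles on $\mathbb P^1$. The condition of Theorem \ref{thm:hopf}(b) holds, since $\mathcal O_{\mathbb P^1}$ has no higher cohomology. But $\Gamma$ is not injective over $\Sigma$, since $H^1(\mathbb P^1,\mathcal O(-2))\ne0$.

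If $\Sigma$ is the coordinate ring of a subgroup $\mathbb G_a$, the underived comparison fails even for $M=N=k$. In (3) we have $E_1^{0,1}=\Ext^1_\Sigma(k,k)=k$, whereas $\Ext^1_\Gamma(k,\Phi)=0$ by complete reducibility.
\end{example}

\section{The Margolis--Palmieri Adams spectral sequence}\label{sec:MP}

\subsection{Adams towers}
Let $\mathsf IX$ be the mapping fiber of $\eta\colon X\to TX$. The triangles
\begin{equation}\label{eq:tower}
\mathsf I^{s+1}N\to\mathsf I^sN\to T\mathsf I^sN
\end{equation}
form the \emph{Adams tower} of $N$. The MPASS is the spectral sequence obtained by applying $\Cotor_\Gamma(M,-)$ to them.

For Hopf algebras over a field, $\Dp(\Gamma)$ is the full subcategory of $\Stable(\Gamma)$ on the bounded below complexes of injectives. By Lemma \ref{lem:shear}, \eqref{eq:tower} is then the Adams tower of the ring object $\bPhi$. This completes the proof of Theorem \ref{thm:hopf}(a).

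\begin{definition}
Let $X^0\supset X^1\supset\cdots$ be complexes of $\Gamma$-comodules, with a quasi-isomorphism $N\to X^0$. We call this an \emph{Adams filtration} of $N$ if each projection $X^s\to X^s/X^{s+1}$ is joined to some unit map $\eta\colon Y\to TY$ by a zigzag of quasi-isomorphisms of arrows.
\end{definition}

Here a quasi-isomorphism of arrows is a strictly commutative square that is a quasi-isomorphism on sources and on targets.

\begin{lemma}\label{lem:recognize}
For an Adams filtration, the triangles $X^{s+1}\to X^s\to X^s/X^{s+1}$ are isomorphic in $\Dp(\Gamma)$ to the triangles \eqref{eq:tower}, compatibly in $s$. The isomorphisms are natural if the zigzags are.
\end{lemma}
\begin{proof}
Suppose inductively that $X^s$ is joined to $\mathsf I^sN$ by a zigzag of quasi-isomorphisms. Taking mapping fibers along the given zigzag of arrows identifies the $s$th triangle with $\mathsf IY\to Y\to TY$. The source $Y$ is joined to $X^s$, and hence to $\mathsf I^sN$. The functors $\mathsf I$ and $T$ preserve quasi-isomorphisms, so we may apply $\mathsf I\to1\to T$ along this last zigzag. The result is an isomorphism with \eqref{eq:tower} extending the chosen isomorphism $X^s\cong\mathsf I^sN$. It includes a zigzag from $X^{s+1}$ to $\mathsf I^{s+1}N$, which continues the induction.
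\end{proof}

\subsection{Comparison with the Cartan--Eilenberg spectral sequence}

\begin{proposition}\label{prop:CEMP}
The spectral sequences \textup{(1)} and \textup{(2)} are naturally isomorphic from $E_1$ on.
\end{proposition}
\begin{proof}
Let $X^s$ be the part of the total complex of $T\overline T{}^\bullet N$ with $\bullet\ge s$. By the exactness of \eqref{eq:res}, the unit gives a quasi-isomorphism $\overline T{}^sN[-s]\to X^s$. Its composite with the projection to $X^s/X^{s+1}=T\overline T{}^sN[-s]$ is the shifted unit map. So the $X^s$ form an Adams filtration. Now apply $\Cotor_\Gamma(M,-)$ to the triangles in Lemma \ref{lem:recognize}.
\end{proof}

\subsection{The $E_2$ page}
By the triangle identity for the adjunction, each unit $X\to TX$ becomes a split monomorphism in $\Dp(\Sigma)$. Hence \eqref{eq:res} is a split exact complex in $\Dp(\Sigma)$.

\begin{proof}[Proof of Corollary \ref{cor:E2}, given Theorem \ref{thm:main}]
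An $\mathcal R$-module is a contravariant linear functor on $\mathcal R$. For $Y\in\Dp(\Sigma)$, composition gives a natural map
\begin{equation}\label{eq:kunneth}
HY\otimes_{\mathcal R}\mathcal K\longrightarrow H(TY).
\end{equation}
It is an isomorphism for $Y\in\mathcal R$, by the Yoneda lemma. Every $Y$ is the filtered union of its finite-dimensional subcomplexes. Both $H$ and $T$ commute with such unions, since they are computed by cobar complexes. So \eqref{eq:kunneth} is always an isomorphism.

Through \eqref{eq:kunneth}, the comonad structure of $T$ on $\Dp(\Sigma)$ makes $\mathcal K$ a coring. In the same way, $HX$ is a $\mathcal K$-comodule for $X\in\Dp(\Gamma)$, and $H(TY)$ is the extended comodule on $HY$. Each functor $\mathcal K(X,-)$ is homological on the triangulated category $\mathcal R$, and such functors are flat modules \cite[Lemma 2.7]{Kr00}. So $\mathcal K$-comodules form a Grothendieck abelian category. The forgetful functor to $\mathcal R$-modules is exact and has the exact right adjoint $-\otimes_{\mathcal R}\mathcal K$. Therefore
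\[ \Ext^i_{\mathcal K}\big(H(L[-t]),H(TY)\big)\cong\Ext^i_{\mathcal R}\big(H(L[-t]),HY\big). \]
The module $H(L[-t])$ is representable, hence projective. So these groups vanish for $i>0$, and for $i=0$ they equal $\Ext^t_\Sigma(L,Y)=\Ext^t_\Gamma(L,TY)$.

Applying $H$ to \eqref{eq:res} thus gives a resolution of $HN$ by acyclic comodules. Applying $\Hom_{\mathcal K}(H(L[-t]),-)$ to this resolution gives the complex $E_1^{*,t}$.
\end{proof}

\section{Comparison with the filtration spectral sequence}\label{sec:filt}

Filter the cobar resolution of $N$ by
\[ X^s=F^sC_\Gamma(\Gamma,N), \]
where the leading factor $\Gamma$ is not counted. Since $\Delta G\subset G\otimes\Gamma+\Gamma\otimes G$, these are subcomplexes. Their terms are extended comodules, and $M\ct_\Gamma X^s=F^sC_\Gamma(M,N)$. By (C2), the spectral sequence (3) is obtained by applying $\Cotor_\Gamma(M,-)$ to the $X^s$. We will show that they form an Adams filtration.

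Define complexes of $\Sigma$-comodules by $Y_0=N$ and $Y_{s+1}=C_\Sigma(G,Y_s)[-1]$.

\begin{lemma}\label{lem:gr}
If $M$ is flat over $A$, then $\gr^sC_\Gamma(M,N)=C_\Sigma(M,Y_s)$.
\end{lemma}
\begin{proof}
For a filtered $A$-module $V$, give $\Gamma\otimes V$ the filtration $\Gamma\otimes F^sV+G\otimes F^{s-1}V$. By the flatness of $\Sigma$ and $G$,
\[ \gr^s(\Gamma\otimes V)=(\Sigma\otimes\gr^sV)\oplus(G\otimes\gr^{s-1}V). \]
By induction, $\gr^sC_\Gamma(M,N)$ is the direct sum of the words with exactly $s$ letters from $G$ and all other letters from $\Sigma$. On these words, the cofaces act on $M$, $N$ and $\Sigma$ by the $\Sigma$-coactions. They act on $G$ by the sum of its left and right coactions $G\to(\Sigma\otimes G)\oplus(G\otimes\Sigma)$. Cutting each word at its first letter from $G$, and repeating, identifies this complex with $C_\Sigma(M,Y_s)$. The shifts in the definition of $Y_s$ account for the signs.
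\end{proof}

Put $Z_s=C_\Sigma(\Sigma,Y_s)$. Then $X^s/X^{s+1}=C_\Sigma(\Gamma,Y_s)=\Gamma\ct_\Sigma Z_s$. Applying $q$ to the leading factor gives a surjection of complexes of $\Sigma$-comodules
\[ \rho\colon X^s\to X^s/X^{s+1}\to Z_s . \]
The next lemma uses Ossa's auxiliary filtration \cite[A1.3.16]{Rav}, which also appears in \cite[\S5]{B1}.

\begin{lemma}\label{lem:ossa}
The map $\rho$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Its kernel is spanned by the words $\gamma_0[\gamma_1|\cdots|\gamma_n]\nu$ in which at least $s+1$ of $\gamma_0,\dots,\gamma_n$ lie in $G$. The contraction (C3) sends such a word to $\varepsilon(\gamma_0)\gamma_1[\gamma_2|\cdots|\gamma_n]\nu$. If $\gamma_0\in G$, this is zero; in particular it is zero when $n=0$. Otherwise at least $s+1$ of $\gamma_1,\dots,\gamma_n$ lie in $G$, and the result is again in the kernel. So the kernel is contractible.
\end{proof}

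\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the square of complexes of $\Gamma$-comodules
\[
\begin{array}{ccc}
X^s & \longrightarrow & X^s/X^{s+1}=\Gamma\ct_\Sigma Z_s\\[3pt]
{\scriptstyle\eta}\big\downarrow & & \big\downarrow\\[3pt]
TX^s & \xrightarrow{\ T\rho\ } & TZ_s=C_\Sigma(\Gamma,Z_s),
\end{array}
\]
where the right-hand map is the inclusion in cobar degree zero. It commutes, because both composites are the coaction $X^s\to\Gamma\otimes X^s$ followed by $1\otimes\rho$. The right-hand map is a quasi-isomorphism by (C2), since the terms of $Z_s$ are extended. The bottom map is a quasi-isomorphism by Lemma \ref{lem:ossa} and (C1).

So the projection $X^s\to X^s/X^{s+1}$ is joined to $\eta\colon X^s\to TX^s$ by a natural zigzag, and the $X^s$ form an Adams filtration. Lemma \ref{lem:recognize} identifies (3) with (2), and Proposition \ref{prop:CEMP} identifies (2) with (1). By Lemma \ref{lem:gr}, $E_1^{s,t}=H^{s+t}C_\Sigma(M,Y_s)$, which is the stated formula.
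\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hopf}\textup{(c)}]
Take $N=k$ and put $K^s=(X^s/X^{s+1})[s]$. The boundary maps make $k\to K^0\to K^1\to\cdots$ a complex in $\Dp(\Gamma)$, and $E_1=\Ext_\Gamma(k,K^\bullet)$. By what we have proved, this complex is split exact in $\Dp(\Sigma)$, and each $K^s$ has the form $TY$.

The cup product on $C_\Gamma(\Gamma,k)$ is the chain map of comodules
\[ \gamma[x_1|\cdots|x_m]\otimes\beta[y_1|\cdots|y_n]\longmapsto\sum\gamma\beta_{(1)}[x_1\beta_{(2)}|\cdots|x_m\beta_{(m+1)}|y_1|\cdots|y_n]. \]
It restricts to concatenation on primitives. It respects the filtration because $G$ is an ideal. So it induces a map of complexes $K^\bullet\otimes K^\bullet\to K^\bullet$ extending $k\otimes k=k$. The product in the MPASS is induced by another such map.

The complex $k\to K^\bullet\otimes K^\bullet$ is split exact in $\Dp(\Sigma)$. Since $\Hom_{\Dp(\Gamma)}(-,TY)=\Hom_{\Dp(\Sigma)}(-,Y)$, it becomes exact after applying $\Hom_{\Dp(\Gamma)}(-,K^s)$. By the comparison theorem for resolutions, the two maps are chain homotopic. Hence they induce the same product on $E_2$.
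\end{proof}

\section*{Appendix: A deformation of the map $P\to D$}

We prove Proposition \ref{prop:pi}. A coalgebra map to $D$ amounts to an element of cube zero in the dual algebra, so the map we construct is a family of $\pi$-points in the sense of Friedlander and Pevtsova \cite{FP}. We find this element in the dual of a quotient of $U\otimes P$.

Write $\lambda=u_2$, so that $\lambda^2=0$, and let
\[ K=(U\otimes P)\big/\big(\xi_{n-1}^3-u_n\xi_1: n\ge2\big). \]
The relations are homogeneous. Write $x$ for $\xi_1\in K$. Tensor powers of $K$ are taken over $U$.

\subsection*{The coproduct on $K$}
In $K$ we have $x^3=\lambda x$. Hence $\xi_m^9=\lambda u_{m+1}^3x$ and $\xi_m^{27}=0$ for all $m\ge1$. So for $n\ge2$ the image of $\Delta\xi_n$ in $K\otimes K$ is
\[ \xi_n\otimes1+1\otimes\xi_n+u_n\,x\otimes x+c_n\,\xi_2\otimes x, \]
where $c_2=c_3=0$ and $c_n=\lambda u_{n-1}^3$ for $n\ge4$. Since $\lambda^2=0$, the cube of this element is $u_{n+1}(x\otimes1+1\otimes x)$. Also $\xi_1^3-\lambda\xi_1$ is primitive. The coproduct therefore descends, and $K$ is a bialgebra over $U$.

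Put $y_n=\xi_n+u_nx^2$ for $n\ge2$. Using $3=0$ and $\lambda^2=0$, we find
\[ x^3=\lambda x,\qquad y_n^3=u_{n+1}x,\qquad \Delta y_n=y_n\otimes1+1\otimes y_n+c_n\,y_2\otimes x . \]
The first two formulas present $K$ by successive monic extensions. So $K$ is free over $U$ on the monomials $x^i\prod_{n\ge2}y_n^{i_n}$ with all exponents at most $2$. Let $\alpha\colon K\to U$ take the coefficient of $x$ in this basis.

\subsection*{The convolution cube of $\alpha$ vanishes}
For $r=1,2,3$, let $x_r$ and $y_{n,r}$ denote the generators in the $r$th factor of $K^{\otimes3}$. Put
\[ \mathbf x=\sum_rx_r,\qquad \mathbf y_n=\sum_ry_{n,r},\qquad \mathbf z=\sum_{r<r'}y_{2,r}\,x_{r'} . \]
The iterated coproduct sends $x$ to $\mathbf x$ and $y_n$ to $\mathbf y_n+c_n\mathbf z$. All products $c_nc_m$ vanish. So it sends a basis monomial $\mu=x^i\prod y_n^{i_n}$ to
\[ \mathbf x^i\prod_n\mathbf y_n^{i_n}\;+\sum_{n\ge4}i_nc_n\,\mathbf z\,\mathbf x^i\,\mathbf y_n^{i_n-1}\prod_{m\ne n}\mathbf y_m^{i_m}. \]
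The value $\alpha^{*3}(\mu)$ is the coefficient of $x_1x_2x_3$ in this expression.

The first term is already a combination of basis monomials. It does not involve $x_1x_2x_3$, because $i\le2$.

In the remaining terms, the variables $y_{m,r}$ with $m\ge3$ have exponent at most $2$, so no relation can remove them. A contribution can therefore arise only when $\mu=x^iy_2^ey_n$ with $n\ge4$, from the term $c_n\mathbf z\,\mathbf x^i\mathbf y_2^e$. This term has degree $e+1\le3$ in the variables $y_{2,r}$. They disappear only through the relation $y_{2,r}^3=u_3x_r$, which requires $e=2$. The part then free of these variables is
\[ c_nu_3\,\mathbf x^i\sum_{r<r'}x_rx_{r'} . \]
Since $c_nx_r^3=0$, this can involve $x_1x_2x_3$ only when $i=1$. In that case the coefficient is $3c_nu_3=0$. Thus $\alpha^{*3}=0$.

\begin{proof}[Proof of Proposition \ref{prop:pi}]
Define $\pi$ to be the projection $U\otimes P\to K$ followed by
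\[ z\longmapsto\varepsilon(z)+\alpha(z)\,\xi+\tfrac12\alpha^{*2}(z)\,\xi^2 . \]
This is the truncated exponential $\exp(\xi\alpha)$. Since $\alpha^{*3}=0$, it satisfies
\[ \exp(\xi'\alpha)*\exp(\xi''\alpha)=\exp((\xi'+\xi'')\alpha) \]
for commuting variables $\xi'$ and $\xi''$. This says that $\pi$ is a map of coalgebras. It is graded because $\alpha$ has degree $-4$.

Modulo $\m$, the value $\alpha(z)$ is the coefficient of $\xi$ in $q(z)$. Since $q$ is a coalgebra map, $\frac12\alpha^{*2}(z)$ is then the coefficient of $\xi^2$. So $\pi$ reduces to $q$.

Finally, the coproduct formulas give $\pi(x^i)=\xi^i$ for $i\le2$, and $\pi(y_n)=0$. In $K$ we have $\xi_{n-1}^3=u_nx$ and $\xi_n=y_n-u_nx^2$. Hence $\pi(\xi_{n-1}^3)=u_n\xi$ and $\pi(\xi_n)=-u_n\xi^2$.
\end{proof}

\end{document}
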